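\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\diam}{diam}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\trho}{\tilde{\rho}}
\newcommand{\tGamma}{\tilde{\Gamma}}

\title{A regeneration proof of the almost sure invariance principle
for slowly mixing dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cuny, Dedecker, Korepanov and Merlev\`ede established the almost sure invariance
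principle with essentially optimal rates for H\"older observables of intermittent maps,
and of other nonuniformly expanding maps with polynomial tails.
We give a short proof of their theorem, with the same rates and in the same generality.

We couple the Birkhoff sums with a process made of independent, identically distributed
cycles. The cycles are produced by Lagrange interpolation, and the coupling by Taylor's
formula. The rates then come from the Koml\'os--Major--Tusn\'ady theorem for iid vectors.
No block decomposition or moment inequality for dependent variables is needed.
\end{abstract}

\noindent{\it Keywords:} Strong invariance principle, intermittent maps, regeneration, coupling.

\smallskip
\noindent{\it MSC:} 60F17, 37E05.

\section{Introduction and statement of results}

The intermittent maps of Pomeau and Manneville \cite{PM80} are the standard examples of
slowly mixing dynamics. Fix $\gamma\in(0,1/2)$. In the form studied by Liverani, Saussol
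and Vaienti \cite{LSV99}, the map $f\colon[0,1]\to[0,1]$ is
\begin{equation}\label{eq:LSV}
 f(x)=\begin{cases} x(1+2^\gamma x^\gamma), & x\le 1/2,\\ 2x-1, & x>1/2.\end{cases}
\end{equation}
We also treat the variant of Holland \cite{H05} and Gou\"ezel \cite{G04},
\begin{equation}\label{eq:HG}
 f(x)=\begin{cases} x(1+x^\gamma\omega(x)), & x\le 1/2,\\ 2x-1, & x>1/2.\end{cases}
\end{equation}
Here $\omega$ is positive and $C^2$ on $(0,1/2]$ and slowly varying at $0$, where
$x\omega'(x)$ and $x^2\omega''(x)$ are $o(\omega(x))$. It is chosen so that $f(1/2)=1$,
$f'>1$ away from $0$, and $\int_0^{1/2}x^{-1}\omega(x)^{-1/\gamma}\,dx<\infty$.

Both maps have a unique absolutely continuous invariant probability measure $\mu$.
Let $m$ be the normalized Lebesgue measure on $Y=(1/2,1]$, and let $\tau$ be the first
return time to $Y$. By \cite{Y99,G04},
\begin{equation}\label{eq:tails}
 m(\tau\ge n)=O(n^{-1/\gamma})\ \text{ for \eqref{eq:LSV}},\qquad
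 \int\tau^{1/\gamma}\,dm<\infty\ \text{ for \eqref{eq:HG}}.
\end{equation}
Let $\varphi\colon[0,1]\to\bR$ be H\"older with $\int\varphi\,d\mu=0$, and put
$S_n(x)=\sum_{k<n}\varphi(f^kx)$. The central limit theorem holds \cite{Y99,G04}:
under $\mu$, the law of $n^{-1/2}S_n$ converges to the centered normal law with variance
\begin{equation}\label{eq:c2}
 c^2=\int\varphi^2\,d\mu+2\sum_{n\ge1}\int\varphi\;\varphi\circ f^n\,d\mu .
\end{equation}

\begin{defn}
A process $(S_n)$ satisfies the \emph{almost sure invariance principle} (ASIP) with
variance $c^2$ and rate $o(r_n)$ if some probability space carries a copy of $(S_n)$ and a
Brownian motion $W$ of variance $c^2$ such that $S_n=W_n+o(r_n)$ almost surely.
\end{defn}

For these maps the ASIP is due to Melbourne and Nicol \cite{MN05,MN09}.
Martingale methods \cite{CM15,KKM18} improved the rate, but not beyond $n^{1/4}$.
Korepanov \cite{K18} passed this threshold for systems with exponential tails.
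For polynomial tails, Cuny, Dedecker, Korepanov and Merlev\`ede obtained the following
result, which we prove again here.

\begin{thm}[{\cite[Thm.~1.3]{CDKM}}]\label{thm:main}
On $([0,1],\mu)$ the process $S_n$ satisfies the ASIP with variance \eqref{eq:c2}.
For the map \eqref{eq:LSV} the rate is $o(n^\gamma(\log n)^{\gamma+\eps})$ for every
$\eps>0$. For the map \eqref{eq:HG} it is $o(n^\gamma)$.
\end{thm}

They also showed that $\eps=0$ is impossible in general; we do not return to this point.

The proof in \cite{CDKM} represents the dynamics as a factor of a Markov tower and bounds
a meeting time on this tower. From that bound it derives covariance, Fuk--Nagaev and Rosenthal
inequalities. It then approximates the observable by finitely dependent variables and
runs the conditional block construction of Berkes, Liu and Wu \cite{BLW14}, as adapted in
\cite{CDM18}. This requires a rate of convergence for the block variances, and periodic
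towers need an extra argument. The later papers \cite{CDKMq,CDKMh} follow the same plan,
and we know of no other way to these rates.

We use none of these steps. Instead we show that, unless $S_n$ is itself $o(r_n)$,
for every large $q$ there are \emph{iid} pairs $(Z_k,H_k)$ such that
\begin{equation}\label{eq:goal}
 S_{H_1+\dots+H_k}=Z_1+\dots+Z_k+O(k^{1/q})\quad\text{almost surely,}
\end{equation}
and that $Z_k$ and $H_k$ satisfy the same moment condition as $\tau$.
The only strong approximation we quote is the one for iid vectors in the plane
(Theorem~\ref{thm:iid}); it takes the place of Sakhanenko's theorem in \cite{CDKM}.
From dynamics we quote the standard facts in Subsection~\ref{sec:basic}, and the central
limit theorem, which only serves to identify the variance.

\begin{rmk}
Several ingredients are borrowed. Splitting off a regenerating part goes back to Nummelin
\cite{N78} and Athreya and Ney \cite{AN78}, and our drift argument is the usual one
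\cite{MT}. Densities for expanding maps are split in \cite{Y99,Zw09,K18}.
The states of our chain are standard pairs \cite{D04} for a skew product, and
Lemma~\ref{lem:letters} rests on a dichotomy of Liv\v{s}ic type.
The coupling is an approximate form of the intertwining construction of Diaconis and Fill
\cite{DF90}. Smoothing by an auxiliary noise before coupling appears in Gou\"ezel \cite{G10}.
The passage from iid cycles to the ASIP is due to Merlev\`ede and Rio \cite{MR15} and,
for polynomial moments, to Bashtova and Shashkin \cite{BS20}; we include a short variant.
As far as we know, two things are new: a splitting which preserves only finitely many
moments, and the reuse of the noise from one step to the next.
\end{rmk}

Section~\ref{sec:chain} constructs a Markov chain and couples it with the Birkhoff sums.
Section~\ref{sec:regen} estimates its regeneration time and proves \eqref{eq:goal}.
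Theorem~\ref{thm:main} is deduced in Section~\ref{sec:proof}.
Section~\ref{sec:NUE} checks that the same proof gives the general theorem of \cite{CDKM}
on nonuniformly expanding maps.

We write $|v|_\infty$ for the supremum norm of $v$ and $\Lip v$ for its Lipschitz constant.
Densities on $Y$ are taken with respect to $m$. Constants in almost sure $O(\cdot)$ bounds
may be random. The probability space is enlarged by independent uniform variables whenever
this is needed to realize a coupling.

\section{Reduction to a Markov chain}\label{sec:chain}

\subsection{Outline}

At a return to $Y$, and given the itinerary so far, the Birkhoff sum is a function $\psi$ of
the current position, and the position has some density $\rho$. The process would start
afresh if $\psi$ were constant and $\rho=1$. In general this never happens, and the usual
splitting does not help, since the graph of $\psi$ need not overlap any horizontal graph.

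However, Lagrange interpolation writes a horizontal graph as a signed combination of $q+1$
separated graphs, as far as polynomials of degree $q$ can tell. We use this to exchange a
little of the mass on those graphs for mass on a horizontal one. After smoothing at scale
$\sigma$, the exchange is detected only with probability $O(\sigma^{-q-1})$.
With $\sigma\approx n^{1/q}$ at step $n$, it is detected finitely many times.

\subsection{Basic properties of the induced map}\label{sec:basic}

To treat both maps at once, let $\beta>2$ and $\kappa\in[0,2]$, and put
\[
 G(x)=x^\beta(\log(e+x))^{-\kappa},\qquad r_n=G^{-1}(n)\asymp n^{1/\beta}(\log n)^{\kappa/\beta}.
\]
The function $G$ is increasing, and $G(sx)\le s^\beta G(x)$ for $s\ge1$.
We prove the ASIP with rate $o(r_n)$ under the assumption
\begin{equation}\label{eq:moment}
 \int G(\tau)\,dm<\infty .
\end{equation}
By \eqref{eq:tails}, this holds with $\beta=1/\gamma$, with any $\kappa\in(1,2]$ for
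\eqref{eq:LSV} and with $\kappa=0$ for \eqref{eq:HG}. So Theorem~\ref{thm:main} will follow.
For nonnegative random variables, the Borel--Cantelli lemma gives
\begin{equation}\label{eq:BC}
 \bP(X_k>t)\le C\,\bP(X>t)\ \text{ for all } k,t,\quad \bE G(X)<\infty
 \quad\Longrightarrow\quad \max_{k\le n}X_k=o(r_n)\ \text{a.s.}
\end{equation}
Indeed, $\sum_{k\ge1}\bP(sX_k>r_k)\le C\,\bE G(sX)<\infty$ for every $s\ge1$.

We use the metric $d(x,y)=|x-y|^\eta$, where $\eta\le1$ is a H\"older exponent of $\varphi$.
Thus $\varphi$ is Lipschitz and $\diam Y\le1$. Let $F=f^\tau\colon Y\to Y$, and let $\alpha$
be the partition of $Y$ into level sets of $\tau$. Its elements are called \emph{letters}.
Each letter $a$ is mapped by $F$ bijectively onto $Y$, and we denote the inverse by
$y\mapsto ay$. For a word $w=a_1\cdots a_n$, let
\[
 wy=a_1(\cdots(a_ny)),\qquad \tau(w)=\sum_i\tau(a_i),\qquad \Phi_w(y)=S_{\tau(w)}(wy),
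\]
and let $\zeta_w$ be the Jacobian of $y\mapsto wy$ with respect to $m$.
There are $\theta\in(0,1)$ and $K\ge1$ such that, for all words,
\begin{equation}\label{eq:words}
\begin{gathered}
 d(wx,wy)\le\theta^n d(x,y),\qquad \Lip\log\zeta_w\le K,\\
 |\Phi_w|_\infty\le K\tau(w),\qquad \Lip\Phi_w\le K\max_i\tau(a_i).
\end{gathered}
\end{equation}
For letters, this follows from the expansion and bounded distortion of $F$ \cite{Y99,G04}
and from $f'\ge1$. For words, use $\zeta_{wa}(y)=\zeta_w(ay)\zeta_a(y)$ and
$\Phi_{wa}(y)=\Phi_w(ay)+\Phi_a(y)$, and sum a geometric series.

We also recall that $F$ has an invariant probability density $g$ with $\log g$ Lipschitz
\cite[Prop.~2.5]{KKM19}. The measure $\mu$ is ergodic, and it is the law of $x=f^jy$ when
$(y,j)$ is drawn from $\{0\le j<\tau(y)\}$ with probability proportional to $g(y)\,dm(y)$;
see \cite[Sec.~2.1]{KKM18}.

Fix $A\ge\Lip\log g$ with $\theta A+K\le A-1$. A positive function $\rho$ on $Y$ is
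\emph{regular} if $\Lip\log\rho\le A$. Convergent sums and positive multiples of regular
functions are regular, and a regular probability density takes values in $[e^{-A},e^A]$.
For functions $\rho,\psi$ on $Y$ and a letter $a$, set
\[
 \rho^a(y)=\rho(ay)\zeta_a(y),\qquad \psi^a(y)=\psi(ay)+\Phi_a(y).
\]
The first rule is used for densities and the second for sums.
If $\rho$ is regular, then $\Lip\log\rho^a\le A-1$.
If $y$ has density $\rho$, then $Fy$ has density $\sum_a\rho^a$.
Hence, if $y$ has a regular density, so does each $F^ny$, and
\begin{equation}\label{eq:dom}
 \bP(\tau(F^ny)>t)\le e^A\,m(\tau>t).
\end{equation}

With $x=f^jy$ as above, let $y_0=Fy$. Its density $\rho_0$ is proportional to
$\sum_a\tau(a)g(a\,\cdot)\zeta_a$, so it is regular. Since $y_0$ lies on the orbit of $x$ and
$\varphi$ is bounded, $S_n(x)-S_n(y_0)=O(1)$. From now on we therefore write $S_n=S_n(y_0)$.
By the ergodic theorem, $S_n/n\to0$ almost surely.

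\subsection{Choice of the inducing scheme}

Fix an integer $q>\beta$, so that $n^{1/q}=o(r_n)$. To an inducing scheme we attach the constants
\[
 D=Ke^A\int\tau\,dm,\qquad R=\frac{2D}{1-\theta}.
\]

\begin{lemma}\label{lem:letters}
Either $S_n=o(r_n)$ almost surely, or there is an inducing scheme on $Y$ which satisfies
\eqref{eq:moment} and \eqref{eq:words}, with the same $\theta$ and $K$, and has letters
$b_0,\dots,b_q$ with a common return time $h$ such that
\begin{equation}\label{eq:sep}
 |\psi^{b_i}(y)-\psi^{b_j}(y)|\ge1\qquad\text{whenever } i\ne j,\ y\in Y,\ \Lip\psi\le R .
\end{equation}
Here $R$ is the constant of the new scheme.
\end{lemma}

\begin{proof}
For a word $u$, the sets $u^kY$ are nested and have diameter at most $\theta^k$.
So there is a number $p(u)$ with $|\Phi_u(u^ky)-p(u)|\le\theta^k\Lip\Phi_u$ for all
$k\ge0$ and $y\in Y$. Summing these bounds,
\begin{equation}\label{eq:per}
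 |\Phi_{u^k}-kp(u)|_\infty\le(1-\theta)^{-1}\Lip\Phi_u .
\end{equation}
In particular $p(u^k)=kp(u)$.

Suppose first that $p(u)/\tau(u)$ has the same value $\bar p$ for all words.
If $u$ consists of the first $k$ letters of the itinerary of $y_0$, then
\[
 |S_{\tau(u)}-\bar p\,\tau(u)|=|\Phi_u(F^ky_0)-p(u)|\le K\max_{i<k}\tau(F^iy_0).
\]
By \eqref{eq:dom} and \eqref{eq:BC}, $\max_{i\le n}\tau(F^iy_0)=o(r_n)$.
As $\varphi$ is bounded, it follows that $S_n=\bar pn+o(r_n)$. Finally $\bar p=0$, because $S_n/n\to0$.

Otherwise, after passing to powers, we find words $u,v$ with $\tau(u)=\tau(v)$ and
$p(u)\ne p(v)$. For a large integer $J$, let
\[
 b_j=u^{(j+1)J}v^{(q-j)J}\quad(0\le j\le q),\qquad h=\tau(b_j)=(q+1)J\tau(u).
\]
By \eqref{eq:per}, $\Phi_{b_j}=(j+1)Jp(u)+(q-j)Jp(v)+O(1)$, uniformly on $Y$ and in $J$.
So $\inf_Y|\Phi_{b_i}-\Phi_{b_j}|\to\infty$ as $J\to\infty$, for $i\ne j$.

Take as new letters the words $w$ with $\tau(w)\ge h$ whose proper prefixes all have
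$\tau<h$. The corresponding sets $wY$ partition $Y$, the $b_j$ are among these words, and
\eqref{eq:words} persists. The new return time is at most $\sum_{i<h}\tau\circ F^i$.
By \eqref{eq:dom}, it satisfies \eqref{eq:moment} and has integral $O(J)$.
Thus the new constant $R$ is $O(J)$. Every $b_j$ begins with $u^J$, so for $\Lip\psi\le R$,
\[
 |\psi(b_iy)-\psi(b_jy)|\le R\theta^J\longrightarrow0\qquad(J\to\infty).
\]
Hence \eqref{eq:sep} holds for large $J$.
\end{proof}

In the first case the ASIP holds with $W=0$. We assume that we are in the second case, and
let $\alpha,\tau,F,D,R$ refer to the new scheme. The random point $y_0$ is unchanged, and we
put $y_n=F^ny_0$.

\subsection{Construction of the Markov chain}

A \emph{state} is a pair $(\rho,\psi)$, where $\rho$ is a regular probability density and
$\psi\colon Y\to\bR$ is Lipschitz. It is \emph{good} if $\Lip\psi\le R$.
Add to the alphabet one more label, $\alpha_*=\alpha\cup\{*\}$. Fix a point $y_*\in Y$, and set
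\[
 \tau(*)=h,\qquad \psi^*\equiv\psi^{b_0}(y_*).
\]
So $\psi^*$ is a constant function. By \eqref{eq:words}, for all $a\in\alpha_*$ and $z\in\bR$,
\begin{equation}\label{eq:step}
 \Lip\psi^a\le\theta\Lip\psi+K\tau(a),\qquad |\psi^a-z|_\infty\le|\psi-z|_\infty+K\tau(a).
\end{equation}

Let $(\rho,\psi)$ be good. By \eqref{eq:sep} we may define the Lagrange weights
\[
 \ell_j(y)=\prod_{i\ne j}\frac{\psi^*-\psi^{b_i}(y)}{\psi^{b_j}(y)-\psi^{b_i}(y)},\qquad 0\le j\le q .
\]
For every polynomial $Q$ of degree at most $q$, they satisfy
\begin{equation}\label{eq:lagrange}
 \sum_j\ell_j(y)\,Q(\psi^{b_j}(y))=Q(\psi^*).
\end{equation}
We have $|\psi^*-\psi^{b_j}|_\infty\le R+2Kh$ and $\Lip\psi^{b_j}\le R+Kh$, and the
denominators are at least $1$ in modulus. Also $\rho^{b_j}$ is regular and bounded below by
$e^{-A}\inf\zeta_{b_j}>0$. So the supremum norms and Lipschitz constants of $\ell_j$ and of
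$\ell_j/\rho^{b_j}$ are bounded uniformly over good states. Fix $\delta\in(0,1)$ such that,
for all good states and all $j$,
\[
 |\delta\ell_j/\rho^{b_j}|_\infty\le1/2,\qquad \Lip(\delta\ell_j/\rho^{b_j})\le1/2 .
\]
For a good state, define
\[
 \trho^*=\delta,\qquad \trho^{b_j}=\rho^{b_j}-\delta\ell_j,\qquad
 \trho^a=\rho^a\ \text{ for all other letters.}
\]
For any other state, let $\trho^*=0$ and $\trho^a=\rho^a$ for all $a\in\alpha$.

Each nonzero $\trho^a$ is regular, because $\Lip\log\rho^{b_j}\le A-1$ and
$\Lip\log(1-\delta\ell_j/\rho^{b_j})\le1$. Since $\sum_j\ell_j=1$ and $\tau(b_j)=\tau(*)$,
\begin{equation}\label{eq:marg}
 \sum_{a\in\alpha_*:\,\tau(a)=t}\trho^a=\sum_{a\in\alpha:\,\tau(a)=t}\rho^a\qquad\text{for every } t.
\end{equation}
In particular the numbers $\pi^a=\int\trho^a\,dm$, $a\in\alpha_*$, add up to $1$.

Our Markov chain moves as follows: from $(\rho,\psi)$, it draws the label $a$ with
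probability $\pi^a$ and goes to $(\trho^a/\pi^a,\psi^a)$. We start it at $(\rho_0,0)$.
Let $a_1,a_2,\dots$ be the labels, $(\rho_n,\psi_n)$ the state after $n$ steps, and
\[
 \cF_n=\sigma(a_1,\dots,a_n),\qquad t_n=\tau(a_1)+\dots+\tau(a_n).
\]

\subsection{Coupling with the Birkhoff sums}

\begin{lemma}\label{lem:coupling}
The chain can be defined jointly with $y_0$ so that, almost surely, $\tau(a_{n+1})=\tau(y_n)$
for all $n$ and
\[
 S_{t_n}=\psi_n(y_n)+O(n^{1/q}).
\]
\end{lemma}

\begin{proof}
Let $\chi$ be a smooth probability density supported in $[-1,1]$. Put
$\chi_\sigma(s)=\sigma^{-1}\chi(s/\sigma)$ and $\sigma_n=(n+1)^{1/q}$.
We construct the labels, together with random variables $\xi_n\in[-1,1]$, so that
\begin{equation}\label{eq:inv}
 \text{given $\cF_n$, the pair $(y_n,\xi_n)$ has density $\rho_n(y)\chi(\xi)$.}
\end{equation}
To begin, take $\xi_0$ with density $\chi$, independent of $y_0$.

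Assume \eqref{eq:inv} at time $n$ and condition on $\cF_n$. Write $(\rho,\psi)=(\rho_n,\psi_n)$
and $\sigma=\sigma_n$. The triple
\[
 (t,y,s)=\bigl(\tau(y_n),\ y_{n+1},\ \psi(y_n)+S_{\tau(y_n)}(y_n)+\sigma\xi_n\bigr)
\]
has the first of the two densities
\[
 \Gamma(t,y,s)=\!\!\sum_{a\in\alpha:\,\tau(a)=t}\!\!\rho^a(y)\chi_\sigma(s-\psi^a(y)),\qquad
 \tGamma(t,y,s)=\!\!\sum_{a\in\alpha_*:\,\tau(a)=t}\!\!\trho^a(y)\chi_\sigma(s-\psi^a(y)).
\]
By \eqref{eq:marg}, they have the same $(t,y)$-marginal. They are equal unless the state is
good and $t=h$, in which case
\[
 \tGamma-\Gamma=\delta\Bigl(\chi_\sigma(s-\psi^*)-\sum_j\ell_j(y)\,\chi_\sigma(s-\psi^{b_j}(y))\Bigr).
\]
Expand $z\mapsto\chi_\sigma(s-z)$ to order $q$ at $z=\psi^*$. The Taylor polynomial
contributes zero, by \eqref{eq:lagrange}. The remainder has $L^1(ds)$ norm at most
$|z-\psi^*|^{q+1}\sigma^{-q-1}\|\chi^{(q+1)}\|_{L^1}$. Therefore
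\[
 \|\tGamma-\Gamma\|_{L^1}\le C\sigma^{-q-1},
\]
where $C$ depends neither on the state nor on $n$.

Now set $s'=s$ with probability $\min\{1,\tGamma/\Gamma\}$, evaluated at $(t,y,s)$.
Otherwise draw $s'$ from the density proportional to $(\tGamma-\Gamma)^+(t,y,\cdot)$.
Because the marginals agree, $(t,y,s')$ has density $\tGamma$. Moreover $s'\ne s$ with
probability at most $C\sigma^{-q-1}$.
Next choose $a_{n+1}$ among the labels with $\tau(a)=t$, with probabilities proportional to
the terms of the sum $\tGamma(t,y,s')$. Define $\xi_{n+1}$ by
\[
 s'=\psi^{a_{n+1}}(y)+\sigma\xi_{n+1}.
\]
Then $(a_{n+1},y_{n+1},\xi_{n+1})$ has density $\trho^a(y)\chi(\xi)$. So $a_{n+1}$ has the
law prescribed by the chain, and \eqref{eq:inv} holds at time $n+1$.
This completes the construction.

Since $\sum_n\sigma_n^{-q-1}<\infty$, almost surely $s'=s$ at all but finitely many steps.
At such a step,
\[
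 S_{t_{n+1}}-S_{t_n}=\psi_{n+1}(y_{n+1})-\psi_n(y_n)+\sigma_n(\xi_{n+1}-\xi_n).
\]
Hence $S_{t_n}-\psi_n(y_n)=\sum_{k<n}\sigma_k(\xi_{k+1}-\xi_k)+O(1)$.
As $\sigma_k$ increases and $|\xi_k|\le1$, summation by parts bounds the last sum by
$2\sigma_n$ in modulus.
\end{proof}

\section{Regeneration time}\label{sec:regen}

After the label $*$, the density is $1$ and $\psi$ is constant. We show that this label comes
quickly.

\begin{lemma}\label{lem:time}
Start the chain from any state with $\psi$ constant, and let $N=\inf\{n\ge1: a_n=*\}$.
Then $N<\infty$ almost surely and $\bE G(t_N)<\infty$.
\end{lemma}

\begin{proof}
By \eqref{eq:marg},
\begin{equation}\label{eq:cond}
 \bP(\tau(a_{n+1})>t\mid\cF_n)=\int_{\{\tau>t\}}\rho_n\,dm\le e^A\,m(\tau>t).
\end{equation}
Put $L_n=\Lip\psi_n$. Then \eqref{eq:step} gives $\bE(L_{n+1}\mid\cF_n)\le\theta L_n+D$.
Let $M=2D/\delta$ and $\Lambda_n=(M+L_n)\mathbf 1_{\{N>n\}}$.
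From a good state, the label $*$ has probability $\delta$. From any other state,
$D\le(1-\theta)L_n/2$. So on $\{N>n\}$,
\[
 \bE(\Lambda_{n+1}\mid\cF_n)\le
 \begin{cases}(1-\delta/2)M+\theta L_n, & L_n\le R,\\[2pt] M+\frac{1+\theta}{2}L_n, & L_n>R.\end{cases}
\]
Both bounds are at most $\lambda(M+L_n)$ for a constant $\lambda<1$.
Since $\Lambda_0=M$, we get $\bP(N>n)\le\bE\Lambda_n/M\le\lambda^n$.

If $t_N>t$, then $2n^2\tau(a_n)>t$ for some $n\le N$, because $\sum_n1/(2n^2)<1$.
The event $\{N\ge n\}$ belongs to $\cF_{n-1}$, so \eqref{eq:cond} yields
\[
 \bP(t_N>t)\le e^A\sum_{n\ge1}\lambda^{n-1}\,m(2n^2\tau>t).
\]
Integrating against $dG(t)$, we obtain
$\bE G(t_N)\le e^A\sum_n\lambda^{n-1}(2n^2)^\beta\int G(\tau)\,dm<\infty$.
\end{proof}

\begin{prop}\label{prop:iid}
There are iid pairs $(Z_k,H_k)_{k\ge1}$, with $H_k$ a positive integer, such that
$|Z_k|\le KH_k$, $\bE G(H_k)<\infty$, $\bE Z_k=0$, and \eqref{eq:goal} holds.
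\end{prop}

\begin{proof}
Let $N_0<N_1<\cdots$ be the times at which the label is $*$. For $k\ge1$, put
\[
 H_k=t_{N_k}-t_{N_{k-1}},\qquad Z_k=\psi_{N_k}-\psi_{N_{k-1}} .
\]
Adding a constant to $\psi$ adds the same constant to every $\psi^a$ and changes no $\trho^a$.
By the strong Markov property, the pairs $(Z_k,H_k)$ are therefore iid, distributed as
$(\psi_N,t_N)$ for the chain started at $(1,0)$.
Lemma~\ref{lem:time} gives the moment of $H_k$, and \eqref{eq:step} gives $|Z_k|\le KH_k$.

By the law of large numbers, $N_k\le t_{N_k}=O(k)$. So Lemma~\ref{lem:coupling} shows that
\[
 S_{t_{N_0}+H_1+\dots+H_k}=\psi_{N_0}+Z_1+\dots+Z_k+O(k^{1/q}).
\]
Dropping $t_{N_0}$ and $\psi_{N_0}$ costs $O(1)$, which proves \eqref{eq:goal}.
Dividing \eqref{eq:goal} by $k$ and using $S_n/n\to0$, we get $\bE Z_1=0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Outline}

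It remains to approximate a random walk observed along an iid clock. We use the classical
theorem of Koml\'os, Major and Tusn\'ady \cite{KMT}, in the multidimensional form due to
Einmahl \cite{E87,E89}. See also Zaitsev \cite{Z09} for general moment functions.

\begin{thm}\label{thm:iid}
Let $G$ and $r_n$ be as in Subsection~\ref{sec:basic}. Let $X_1,X_2,\dots$ be iid centered
random vectors in $\bR$ or $\bR^2$ with $\bE G(|X_1|)<\infty$. On an enlarged probability
space there is a Brownian motion $B$, with the covariance of $X_1$, such that
$X_1+\dots+X_n=B_n+o(r_n)$ almost surely.
\end{thm}

We apply this twice. The first application replaces the walk and its clock by a planar
Brownian motion. Inverting the Brownian clock then gives a new iid walk, indexed by the
original time. The first passage times below play the part of the Poisson process in
\cite{MR15,BS20}.

\subsection{The proof}

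\noindent\textit{Step 1.}
Let $T_k=H_1+\dots+H_k$. Apply Theorem~\ref{thm:iid} to $(Z_k,H_k-\bE H_1)$.
We obtain a planar Brownian motion $(U,V)$, with drift $(0,\bE H_1)$, such that
\[
 Z_1+\dots+Z_k=U_k+o(r_k),\qquad T_k=V_k+o(r_k).
\]
Given $n$, let $k(n)\le n$ be the index with $T_{k(n)}\le n<T_{k(n)+1}$.
By \eqref{eq:BC}, $n-T_{k(n)}=o(r_n)$. As $\varphi$ is bounded, \eqref{eq:goal} gives
\begin{equation}\label{eq:step1}
 S_n=U_{k(n)}+o(r_n),\qquad V_{k(n)}=n+o(r_n).
\end{equation}

\noindent\textit{Step 2.}
Let $\nu_n=\inf\{t\ge0:V_t=n\}$. By the strong Markov property, the increments
$U_{\nu_n}-U_{\nu_{n-1}}$ are iid. Since $V$ has positive drift, $\nu_1$ has an exponential
tail. Hence $U_{\nu_1}$ is centered and has all moments, by optional stopping and the
Burkholder--Davis--Gundy inequality. Theorem~\ref{thm:iid} provides a Brownian motion $W$ with
\begin{equation}\label{eq:step2}
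 U_{\nu_n}=W_n+o(r_n).
\end{equation}

\noindent\textit{Step 3.}
Let $B$ be either of the processes $V+U$ and $V-U$. It is a Brownian motion with positive
drift. So the variables $\sup\{B_s-B_t: j\le s\le j+1,\ t\ge s\}$, $j\ge0$, have a common law
with an exponential tail, and almost surely they are $O(\log(2+j))$. Taking both signs,
\[
 |U_t-U_s|\le V_t-V_s+O(\log(2+s))\qquad\text{uniformly in } 0\le s\le t .
\]
Apply this to the times $k(n)$ and $\nu_n$, the smaller of which is at most $n$:
\[
 |U_{k(n)}-U_{\nu_n}|\le|V_{k(n)}-n|+O(\log n)=o(r_n).
\]
With \eqref{eq:step1} and \eqref{eq:step2}, this shows that $S_n=W_n+o(r_n)$ almost surely.

\medskip
\noindent\textit{Step 4.}
In both cases of Lemma~\ref{lem:letters} we now have $S_n(x)=W_n+o(r_n)$, where $x$ has law
$\mu$. Since $r_n=o(n^{1/2})$, the law of $n^{-1/2}S_n(x)$ converges to that of $W_1$.
By the central limit theorem, $W$ has variance $c^2$. \qed

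\section{Nonuniformly expanding dynamical systems}\label{sec:NUE}

\subsection{Nonuniformly expanding maps}

Let $(X,d)$ be a bounded, complete, separable metric space and $f\colon X\to X$ a measurable
map. Suppose we are given a Borel set $Y\subset X$, a probability measure $m$ on $Y$, an at
most countable partition $\alpha$ of $Y$ (mod $0$) into sets of positive measure, and an
integrable function $\tau\colon Y\to\{1,2,\dots\}$ which is constant on each $a\in\alpha$.
Put $F=f^\tau$. The map $f$ is \emph{nonuniformly expanding} if there are $\lambda_0>1$, $C>0$
and $\eta\in(0,1]$ such that, for all $a\in\alpha$ and $x,y\in a$:
\begin{itemize}
 \item $F\colon a\to Y$ is a nonsingular bijection (mod $0$), and $d(Fx,Fy)\ge\lambda_0\,d(x,y)$;
 \item $d(f^kx,f^ky)\le C\,d(Fx,Fy)$ for $0\le k\le\tau(a)$;
 \item $\zeta=dm/(dm\circ F)$ satisfies $|\log\zeta(x)-\log\zeta(y)|\le C\,d(Fx,Fy)^\eta$.
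\end{itemize}
The invariant density $g$ and the ergodic measure $\mu$ exist as described in
Subsection~\ref{sec:basic}, by the references given there.

\subsection{Rates in the ASIP}

Let $\varphi\colon X\to\bR$ be H\"older with $\int\varphi\,d\mu=0$.
If $\int\tau^2\,dm<\infty$, then $c^2=\lim_n n^{-1}\int S_n^2\,d\mu$ exists, and the central
limit theorem holds with this variance \cite[Cor.~2.12 and~2.13]{KKM18}.

\begin{thm}[{\cite[Thm.~5.3]{CDKM}}]\label{thm:NUE}
Let $f$ be nonuniformly expanding and $\beta>2$. If $m(\tau\ge n)=O(n^{-\beta})$, then $S_n$
satisfies the ASIP on $(X,\mu)$ with variance $c^2$ and rate
$o(n^{1/\beta}(\log n)^{1/\beta+\eps})$ for every $\eps>0$.
If $\int\tau^\beta\,dm<\infty$, the rate is $o(n^{1/\beta})$.
\end{thm}

\begin{proof}
Condition \eqref{eq:moment} holds for every $\kappa\in(1,2]$ in the first case, and for
$\kappa=0$ in the second. Remove from $Y$ a null set, invariant under $F$ and its inverse
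branches, so that all branches become bijections. Decrease $\eta$ so that it is also a
H\"older exponent of $\varphi$, and replace $d$ by $(d/\diam X)^\eta$.
The three conditions above then give \eqref{eq:words} for letters, and hence for words.
Sections~\ref{sec:chain}--\ref{sec:proof} use only the facts listed in
Subsection~\ref{sec:basic} and the central limit theorem, so they apply without change.
\end{proof}

\begin{rmk}
The greatest common divisor of the return times plays no role in the proof.
Since no coding map is constructed, the hypothesis of \cite{CDKM} that cylinders and their
closures have equal measure is not needed either.
\end{rmk}

\end{document}
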